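\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A universal volume bound for static spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every vacuum static region of dimension $n$ and scalar curvature $n(n-1)$ has smaller volume than the unit sphere $\mathbb{S}^n$. Nothing is assumed about its topology, its horizons or its potential. The same bound holds for critical metrics of the volume functional and for orbit spaces of circle actions on $(n+1)$-manifolds with Ricci curvature at least $n$. In the scalar-flat case, we show that balls of radius $r$ have volume at most $C(n)r^n$. The first bound is within a factor of two of optimal. We do not decide whether the hemisphere is the maximizer.
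\end{abstract}

\maketitle

\section{Introduction}

Bishop's inequality bounds the volume of a complete manifold with $Ric\geq (n-1)g$ by that of the unit sphere. Constant positive scalar curvature gives no bound when $n\geq 3$, as long products $\mathbb{S}^1\times\mathbb{S}^{n-1}$ show. Static metrics have constant scalar curvature, and their Ricci tensor is tied to the Hessian of a potential, but it may have very negative eigenvalues. In this article we ask whether their volume is nevertheless bounded in terms of the dimension alone.

We work in the following class, which goes back to Miao and Tam \cite{MT} and to Corvino, Eichmair and Miao \cite{CEM}.

\begin{defn}
Let $(M^n,g)$, $n\geq 2$, be a complete connected manifold with smooth, possibly empty, boundary. We call $(M,g,f,\kappa)$ a \emph{$V$-static region} if $\kappa\in\mathbb{R}$, the function $f\in C^\infty(M)$ is positive in the interior and vanishes on $\partial M$, and
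\begin{align}\label{eqn:static}
\nabla^2 f-(\Delta f)\,g-f\,Ric=\kappa g .
\end{align}
When $\kappa=0$ we call it a \emph{vacuum static region}.
\end{defn}

The scalar curvature $R_g$ of such a metric is constant \cite{CEM}. Vacuum static regions are the spatial slices of static solutions of the vacuum Einstein equation, and the components of $\partial M$ are the horizons. The compact regions with $\kappa>0$ are the Miao--Tam critical metrics of the volume functional.

The basic vacuum static region with $R_g=n(n-1)$ is the hemisphere, which corresponds to de Sitter spacetime. It is far from the only one. Besides the Schwarzschild--de Sitter and Nariai solutions, Gibbons, Hartnoll and Pope \cite{GHP} obtained infinitely many examples for $4\leq n\leq 8$ from B\"ohm's Einstein metrics. In dimension three, the area of the boundary was estimated by Boucher, Gibbons and Horowitz \cite{BGH} and by Ambrozio \cite{Ambrozio}. Estimates of the volume of critical metrics in terms of boundary data can be found in \cite{CEM,BBR}. We know of no earlier upper bound for the volume that depends only on $n$. Our main result provides one.

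\begin{thmA}
Suppose $(M^n,g,f,\kappa)$ is a $V$-static region with $\kappa\geq 0$ and $R_g=n(n-1)$. Then
$$V(M)\leq c_n\,V(\mathbb{S}^n),\qquad\text{where}\quad
c_n:=\frac{\pi}{2}\cdot\frac{\int_0^\pi r^{-1}\sin^n r\,dr}{\int_0^\pi \sin^{n-1}r\,dr}<1 .$$
\end{thmA}

\begin{remark}\label{rmk:sharp}
The hemisphere shows that the best constant in Theorem A is at least $\frac12$. We expect it to equal $\frac12$, but we have not proved this. The expectation comes from a conjecture of Wang \cite{Wang}: a compact $(n+1)$-manifold with $Ric\geq n$ and convex boundary should have boundary volume at most $V(\mathbb{S}^n)$. If $\kappa=0$ and $\alpha>0$ is small, then $g+f^2d\tau^2$, $0\leq\tau\leq\alpha$, is a convex wedge with $Ric=n$ whose two faces are copies of $M$. Theorem A gives the conjectured inequality for these wedges up to a factor smaller than two.
\end{remark}

When the scalar curvature vanishes, we obtain a Euclidean upper bound on all balls.

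\begin{thmB}
Suppose $(M^n,g,f,\kappa)$ is a $V$-static region with $\kappa\geq 0$ and $R_g=0$. Then for every $p\in M$ and $r>0$,
$$V(B_r(p))\leq \frac{\pi}{2}\,4^n\,\omega_n r^n,$$
where $\omega_n$ is the volume of the Euclidean unit ball.
\end{thmB}

No asymptotic condition is imposed here, and there may be infinitely many horizons.

Both theorems come from a comparison result that requires only an inequality. We say that a Riemannian manifold without boundary, not necessarily complete, is \emph{convex} if any two of its points are joined by a minimizing geodesic.

\begin{thmC}
Let $(\Omega^n,g)$, $n\geq 2$, be a convex Riemannian manifold and $\lambda\in\{0,1\}$. Suppose that a smooth function $f>0$ on $\Omega$ satisfies
\begin{align}\label{ineq:BE}
Ric-\frac{\nabla^2 f}{f}\geq n\lambda\, g .
\end{align}
\begin{itemize}
\item If $\lambda=1$, then $V(\Omega)\leq c_nV(\mathbb{S}^n)<V(\mathbb{S}^n)$.
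\item If $\lambda=0$, then $V(B_r(p))\leq \frac{\pi}{2}4^n\omega_nr^n$ for all $p\in\Omega$ and $r>0$.
\end{itemize}
\end{thmC}

The left side of (\ref{ineq:BE}) is the Bakry--\'Emery tensor of effective dimension $n+1$. The comparison theory of Qian \cite{Qian} and Lott \cite{Lott} controls the diameter and the \emph{weighted} measure $f\,dv_g$. To pass from that measure to $dv_g$ one needs a lower bound for $f$, and a static potential vanishes on the horizons. Theorem C concerns the Riemannian volume itself, and $f$ does not appear in its conclusions. In this respect it resembles the spectral Bishop inequality of Antonelli and Xu \cite{AX}. Their hypothesis involves $(\Delta f)g$ in place of $\nabla^2f$, and their proof uses isoperimetric regions.

\begin{remark}
The size of the coefficient of the Hessian in (\ref{ineq:BE}) matters. Consider the Grushin hemisphere studied by Pan \cite{Pan}:
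$$g=dr^2+\cot^2 r\,d\theta^2,\qquad 0<r\leq\tfrac{\pi}{2},\qquad f=\sqrt{\sin r}.$$
This is a smooth convex disc of infinite area. The eigenvalues of $Ric-8\nabla^2f/f$ are $2$ and $2/\sin^2r$, so this tensor is at least $2g$.
\end{remark}

\begin{remark}
For a static perfect fluid of density $\rho$ and pressure $P$ with cosmological constant $n(n-1)\lambda/2$, the left side of (\ref{ineq:BE}) equals $\big(n\lambda+\frac{\rho-P}{n-1}\big)g$, in units where $8\pi G=1$. Hence Theorem C also applies to complete static fluids with $P\leq\rho$.
\end{remark}

On a closed manifold the potential may change sign, and Theorem A can be applied to its nodal domains.

\begin{corA}
Let $(M^n,g)$ be closed and connected with $R_g=n(n-1)$, and let $f\not\equiv0$ solve (\ref{eqn:static}) with $\kappa\geq0$. Then each component of $\{f>0\}$ has volume less than $V(\mathbb{S}^n)$. If $\kappa=0$ and $f$ has $N$ nodal domains, then
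$$V(M)<N\cdot V(\mathbb{S}^n).$$
\end{corA}

The finite coverings of the vacuum static product $\mathbb{S}^1\times\mathbb{S}^{n-1}$ show that linear growth in $N$ cannot be avoided. Theorem C also covers Killing fields that are not orthogonal to hypersurfaces.

\begin{corB}
Let $(X^{n+1},\hat g)$, $n\geq2$, be a closed connected manifold with $Ric_{\hat g}\geq n\hat g$ and a nontrivial isometric circle action. Then the principal stratum of $X/\mathbb{S}^1$ has $n$-dimensional volume less than $V(\mathbb{S}^n)$.
\end{corB}

We briefly describe the proof. Along a geodesic, the potential produces a positive solution $w$ of a scalar Jacobi equation, and (\ref{ineq:BE}) bounds the product of $w$ with the volume density. On a single segment $w$ can be arbitrarily small. However, when a segment of fixed length slides across a fixed point of the geodesic, $1/w$ is dominated by the derivative of an angle lying in $(0,\frac\pi2)$. This observation, Lemma \ref{lem:angle}, eliminates $f$. Invariance of the Liouville measure then turns it into a volume bound.

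Averaging over the geodesic flow is a classical device. It underlies the Berger--Kazdan inequality \cite[Appendices D and E]{Besse}, where a matrix version of our formula for $w$ appears, and the segment inequality of Cheeger and Colding \cite{CC}. Kwong \cite{Kwong} recently used it to sharpen Bishop's inequality under positive Ricci curvature.

Section 2 fixes notation, and Section 3 contains the two estimates along a geodesic. Theorem C is proved in Section 4. In Section 5 we deduce Theorems A and B and the corollaries.

\section{Notations and conventions}

In Sections 3 and 4, $(\Omega^n,g,f,\lambda)$ is as in Theorem C.

\begin{enumerate}
\item Volumes and model functions:
\begin{itemize}
\item $V$ is the Riemannian volume, and $B_r(p)$ is the open metric ball;
\item $\sigma_{n-1}:=V(\mathbb{S}^{n-1})=n\omega_n$;
\item $sn_0(r):=r$ and $sn_1(r):=\sin r$.
\end{itemize}

\item Geodesics:
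\begin{itemize}
\item $S\Omega$ is the unit tangent bundle, and $SF$ is its part over a set $F\subset \Omega$;
\item $\mu$ is the Liouville measure, so that $\mu(SF)=\sigma_{n-1}V(F)$;
\item $\gamma_v:I_v\to\Omega$ is the maximal geodesic with $\gamma_v'(0)=v\in S\Omega$;
\item $\Phi_s(v):=\gamma_v'(s)$ is the local geodesic flow, which preserves $\mu$;
\item $J_v(r):=r^{n-1}|\det (d\exp_x)_{rv}|$ for $v\in S_x\Omega$ and $0<r\in I_v$.
\end{itemize}

\item For $a\leq b$ in $I_v$ we put
\begin{align}\label{eqn:w}
w_v(a,b):=f(\gamma_v(a))\,f(\gamma_v(b))\int_a^b\frac{dt}{f(\gamma_v(t))^2}.
\end{align}
This depends only on the geodesic segment:
\begin{align}\label{eqn:shift}
w_v(a,b)=w_{\Phi_s(v)}(a-s,b-s),\qquad s\in I_v.
\end{align}

\item The second fundamental form of a boundary with outward unit normal $\nu$ is $A(Y,Z)=\langle\nabla_Y\nu,Z\rangle$. It is positive for Euclidean balls.
\end{enumerate}

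\section{Estimates along a geodesic}

The first lemma is Bishop's comparison for the warped product $g+f^2d\tau^2$ along a horizontal geodesic. We prove it directly.

\begin{lemma}\label{lem:jacobian}
Suppose $\gamma_v$ is minimizing on $[0,r]$. Then
$$J_v(r)\,w_v(0,r)\leq sn_\lambda^n(r).$$
If $\lambda=1$, then moreover $r\leq\pi$.
\end{lemma}

\begin{proof}
Write $\varphi=f\circ\gamma_v$, $w(t)=w_v(0,t)$ and $J=J_v$. There is no conjugate point in $(0,r)$, so $J>0$ there, and $H:=J'/J$ satisfies the Riccati inequality
$$H'+\frac{H^2}{n-1}+Ric(\gamma_v',\gamma_v')\leq 0 .$$
Differentiating (\ref{eqn:w}) gives $w''=(\varphi''/\varphi)w$, with $w(0)=0$ and $w'(0)=1$. Thus $h:=w'/w$ satisfies
$$h'+h^2=\frac{\nabla^2f(\gamma_v',\gamma_v')}{f}.$$
We add these two relations. Using (\ref{ineq:BE}) and $\frac{H^2}{n-1}+h^2\geq\frac{(H+h)^2}{n}$, we get
$$(H+h)'+\frac{(H+h)^2}{n}+n\lambda\leq0 .$$
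Equivalently, $y:=(Jw)^{1/n}$ satisfies $y''+\lambda y\leq0$ on $(0,r)$. Also $y(0)=0$ and $y'(0)=1$. As long as $sn_\lambda>0$, the function $y'sn_\lambda-y\,sn_\lambda'$ is nonincreasing, and it starts from $0$. Hence $y\leq sn_\lambda$ there. If $\lambda=1$ and $r>\pi$, this would give $y(\pi)\leq 0$, a contradiction. The estimate at $t=r$ follows by continuity.
\end{proof}

The next lemma is the key step. It holds for every positive function $f$ and uses no curvature assumption.

\begin{lemma}\label{lem:angle}
For $u\in S\Omega$ and $r>0$, let $T(u,r):=\{s\in(0,r):[-s,r-s]\subset I_u\}$. Then
$$\int_{T(u,r)}\frac{ds}{w_u(-s,r-s)}\leq\frac{\pi}{2}.$$
\end{lemma}

\begin{proof}
The set $T(u,r)$ is an open interval, which we may assume is nonempty. Let $\varphi=f\circ\gamma_u$, and define on this interval the positive functions
$$P(s):=\int_{-s}^0\varphi^{-2}\,dt,\qquad Q(s):=\int_0^{r-s}\varphi^{-2}\,dt .$$
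Then $P'=\varphi(-s)^{-2}>0$ and $-Q'=\varphi(r-s)^{-2}>0$, so (\ref{eqn:w}) reads
$$\frac{1}{w_u(-s,r-s)}=\frac{\sqrt{-P'Q'}}{P+Q}.$$
Consider the angle $\theta:=\arctan\sqrt{P/Q}$. By the arithmetic--geometric mean inequality,
$$\theta'=\frac{P'Q+P(-Q')}{2\sqrt{PQ}\,(P+Q)}\geq\frac{\sqrt{-P'Q'}}{P+Q}.$$
Since $\theta$ takes values in $(0,\frac\pi2)$, integration over $T(u,r)$ proves the lemma.
\end{proof}

\section{Volume comparison for convex weighted manifolds}

For an open set $F\subset\Omega$ and $r>0$, consider the open subset
$$\mathcal{A}_r(F):=\{v\in S\Omega:\ r\in I_v,\ \gamma_v([0,r])\subset F\}$$
of the unit tangent bundle. We first average Lemma \ref{lem:angle} over it.

\begin{proposition}\label{prop:average}
For every open set $F\subset\Omega$ and every $r>0$,
$$\int_{\mathcal{A}_r(F)}\frac{d\mu(v)}{w_v(0,r)}\leq\frac{\pi}{2r}\,\sigma_{n-1}V(F).$$
\end{proposition}

\begin{proof}
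Fix $s\in(0,r)$. The map $\Phi_s$ is defined on $\mathcal{A}_r(F)$, is injective and preserves $\mu$. Its image lies in $\{u\in SF: s\in T(u,r)\}$. By (\ref{eqn:shift}),
$$\int_{\mathcal{A}_r(F)}\frac{d\mu(v)}{w_v(0,r)}\leq\int_{\{u\in SF:\ s\in T(u,r)\}}\frac{d\mu(u)}{w_u(-s,r-s)}.$$
We integrate over $s\in(0,r)$. Tonelli's theorem and Lemma \ref{lem:angle} give
$$r\int_{\mathcal{A}_r(F)}\frac{d\mu(v)}{w_v(0,r)}\leq\int_{SF}\int_{T(u,r)}\frac{ds}{w_u(-s,r-s)}\,d\mu(u)\leq\frac\pi2\,\mu(SF),$$
as claimed.
\end{proof}

This leads to an inequality in which the potential no longer appears.

\begin{proposition}\label{prop:pairs}
Let $E,F\subset\Omega$ be open sets such that every minimizing geodesic with both endpoints in $E$ lies in $F$. Suppose $E$ has diameter at most $D$, where $D\leq\pi$ if $\lambda=1$. Then
$$V(E)^2\leq\frac{\pi}{2}\,\sigma_{n-1}V(F)\int_0^D\frac{sn_\lambda^n(r)}{r}\,dr .$$
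\end{proposition}

\begin{proof}
Let $\Gamma$ be the Borel set of pairs $(v,r)\in S\Omega\times(0,D]$ such that $v\in\mathcal{A}_r(F)$ and $\gamma_v$ is minimizing on $[0,r]$. Fix $x\in E$. Since $\Omega$ is convex, each point of $E\setminus\{x\}$ equals $\gamma_v(r)$ for some $(v,r)\in\Gamma$ with $v\in S_x\Omega$. The area formula gives
$$V(E)\leq\int_{\{(v,r)\in\Gamma:\ v\in S_x\Omega\}}J_v(r)\,dv\,dr .$$
Integrating over $x\in E$ and applying Lemma \ref{lem:jacobian}, we obtain
$$V(E)^2\leq\int_\Gamma J_v(r)\,d\mu(v)\,dr\leq\int_0^D sn_\lambda^n(r)\int_{\mathcal{A}_r(F)}\frac{d\mu(v)}{w_v(0,r)}\,dr .$$
Now apply Proposition \ref{prop:average}.
\end{proof}

To use Proposition \ref{prop:pairs} we must know that volumes are finite and do not grow too fast. A crude bound, with a constant depending on $f$, is enough.

\begin{lemma}\label{lem:crude}
For each $p\in\Omega$ there is a constant $C$ such that
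$$V(B_R(p))\leq CR^{n+\frac12}\qquad\text{for all }R\geq1 .$$
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ such that $B_{2\delta}(p)$ has compact closure in $\Omega$. For $v\in S_p\Omega$ put $P_v(r):=\int_0^rf(\gamma_v(t))^{-2}dt$. Then $P_v(\delta)\geq c$ for some $c>0$ independent of $v$. If $\delta\leq b\leq R$ and $b\in I_v$, the Cauchy--Schwarz inequality gives
$$\int_\delta^b\frac{dr}{w_v(0,r)}=\frac{1}{f(p)}\int_\delta^b\frac{\sqrt{P_v'}}{P_v}\,dr\leq\frac{\sqrt R}{f(p)}\left(\int_\delta^b\frac{P_v'}{P_v^2}\,dr\right)^{\frac12}\leq\frac{\sqrt{R}}{f(p)\sqrt c}.$$
Every point of $B_R(p)$ is reached from $p$ by a minimizing geodesic. Along it, $J_v(r)\leq R^n/w_v(0,r)$ by Lemma \ref{lem:jacobian}. Therefore
$$V(B_R(p))\leq V(B_\delta(p))+\frac{\sigma_{n-1}}{f(p)\sqrt c}\,R^{n+\frac12},$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $\lambda=1$. By Lemma \ref{lem:jacobian}, the diameter of $\Omega$ is at most $\pi$. Hence $V(\Omega)<\infty$ by Lemma \ref{lem:crude}. We apply Proposition \ref{prop:pairs} with $E=F=\Omega$ and $D=\pi$, and divide by $V(\Omega)$:
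$$V(\Omega)\leq\frac\pi2\,\sigma_{n-1}\int_0^\pi\frac{\sin^nr}{r}\,dr=c_nV(\mathbb{S}^n).$$
It remains to check that $c_n<1$. The product formula for the cosine gives $\cos t\leq1-4t^2/\pi^2$ for $|t|\leq\frac\pi2$. That is,
$$\sin r\leq\frac{4}{\pi^2}\,r(\pi-r)\qquad\text{on }[0,\pi],$$
with equality only at $0$, $\frac\pi2$ and $\pi$. Symmetrizing under $r\mapsto\pi-r$, we find
$$\frac\pi2\int_0^\pi\frac{\sin^nr}{r}\,dr=\frac{\pi^2}{4}\int_0^\pi\frac{\sin^nr}{r(\pi-r)}\,dr<\int_0^\pi\sin^{n-1}r\,dr .$$

Now suppose that $\lambda=0$, and fix $p\in\Omega$. If $z$ lies on a minimizing geodesic between $x,y\in B_r(p)$, then
$$2d(p,z)\leq d(p,x)+d(x,y)+d(y,p)<4r .$$
Thus Proposition \ref{prop:pairs} applies with $E=B_r(p)$, $F=B_{2r}(p)$ and $D=2r$. It gives
$$V(B_r(p))^2\leq\frac\pi2\,\omega_n(2r)^n\,V(B_{2r}(p)).$$
In terms of the ratio
$$\Theta(r):=\frac{V(B_r(p))}{\frac\pi2\,4^n\omega_nr^n},$$
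this says that $\Theta(r)^2\leq\Theta(2r)$ for all $r>0$. Iterating and using Lemma \ref{lem:crude}, we obtain a constant $C'$ such that
$$\Theta(r)^{2^j}\leq\Theta(2^jr)\leq C'\,(2^jr)^{\frac12}$$
for all large $j$. Taking $2^j$-th roots and letting $j\to\infty$ yields $\Theta(r)\leq1$.
\end{proof}

\section{Volume comparison for static regions and orbit spaces}

Suppose $f$ solves (\ref{eqn:static}) and $R_g=n(n-1)\lambda$. The trace of (\ref{eqn:static}) is
$$\Delta f=-n\lambda f-\frac{n\kappa}{n-1}.$$
Substituting this back, we get
\begin{align}\label{eqn:hessian}
\nabla^2f=f\,(Ric-n\lambda g)-\frac{\kappa}{n-1}\,g .
\end{align}
In particular, if $\kappa\geq0$, then (\ref{ineq:BE}) holds wherever $f>0$. Along a unit speed geodesic $\gamma$, the function $\varphi=f\circ\gamma$ solves
\begin{align}\label{eqn:ode}
\varphi''=\big(Ric(\gamma',\gamma')-n\lambda\big)\varphi-\frac{\kappa}{n-1}.
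\end{align}

We still have to verify convexity. The following is a case of a well-known property of weakly convex boundaries, and we include a short proof.

\begin{lemma}\label{lem:convex}
In a $V$-static region with $\kappa\geq0$, any two interior points are joined by a geodesic that lies in the interior and realizes their distance in $M$.
\end{lemma}

\begin{proof}
We may assume that $\partial M\neq\emptyset$. First, $\nabla f\neq0$ on $\partial M$. Otherwise $\varphi(0)=\varphi'(0)=0$ along some inward normal geodesic. By (\ref{eqn:ode}), either $\kappa>0$ and $\varphi''(0)<0$, or $\kappa=0$ and $\varphi\equiv0$. Both contradict the positivity of $f$. Hence $\nu=-\nabla f/|\nabla f|$, and (\ref{eqn:hessian}) gives
$$A=\frac{\kappa}{(n-1)|\nabla f|}\,g|_{T\partial M}\geq0 .$$

For $\varepsilon>0$, let $g_\varepsilon:=e^{-2\varepsilon\arctan f}g$. Then $e^{-\pi\varepsilon}g\leq g_\varepsilon\leq g$, so $g_\varepsilon$ is complete. Its second fundamental form is $A+\varepsilon|\nabla f|\,g|_{T\partial M}>0$.

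Given distinct interior points $x$ and $y$, choose a $g_\varepsilon$-shortest path $\gamma_\varepsilon$ from $x$ to $y$ in $M$. This path avoids $\partial M$. Indeed, near any compact part of the boundary we can write $g_\varepsilon=d\rho^2+h_\rho$ for $0\leq\rho\leq\delta$, with $h_\rho$ decreasing in $\rho$ if $\delta$ is small. Replacing $\rho$ by $\max\{\rho,\delta\}$ would then strictly shorten any path from $x$ to $y$ that touches the boundary.

The paths $\gamma_\varepsilon$ are therefore $g_\varepsilon$-geodesics. They stay in a fixed compact set as $\varepsilon\to0$, and their lengths tend to $d(x,y)$. A subsequence converges in $C^2$ to a $g$-geodesic $\gamma$ in $M$ from $x$ to $y$ of length $d(x,y)$. Suppose $\gamma(t_0)\in\partial M$. Then $\varphi=f\circ\gamma$ attains its minimum value $0$ at the interior parameter $t_0$, so $\varphi'(t_0)=0$ and $\varphi''(t_0)\geq0$. Equation (\ref{eqn:ode}) forces $\kappa=0$ and then $\varphi\equiv0$, contrary to $f(x)>0$.
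\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $\Omega$ be the interior of $M$. By Lemma \ref{lem:convex}, it is convex, and its distance function is the restriction of that of $M$. By (\ref{eqn:hessian}), it satisfies (\ref{ineq:BE}), with $\lambda=1$ in Theorem A and $\lambda=0$ in Theorem B. Since $\partial M$ has measure zero, Theorem C gives Theorem A, and it gives Theorem B for $p\in\Omega$. If $p\in\partial M$, use the inclusion $B_r(p)\subset B_{r+d(p,q)}(q)$ and let $q\in\Omega$ tend to $p$.
\end{proof}

\begin{proof}[Proof of Corollary A]
Let $\Omega$ be a component of $\{f>0\}$, and suppose that $\nabla f(x)=0$ at some $x\in\partial\Omega$. If $\kappa>0$, then $x$ is a strict local maximum of $f$ by (\ref{eqn:hessian}). This is impossible, because $f(x)=0$ and $x\in\overline\Omega$. If $\kappa=0$, then (\ref{eqn:ode}) shows that $f$ vanishes along every geodesic from $x$, so $f\equiv0$, which is also excluded. Thus $\overline\Omega$ is a compact manifold with smooth boundary. It is a $V$-static region, and Theorem A applies.

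If $\kappa=0$, the same argument applies to $-f$. It also shows that $0$ is a regular value of $f$, so $\{f=0\}$ has measure zero. Summing over the nodal domains finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $(\Omega,g)$ be the space of principal orbits with the quotient metric. A shortest geodesic between two principal orbits is horizontal, and by Kleiner's lemma it meets only principal orbits (see \cite[Chapter 3]{AB}). Hence $\Omega$ is convex.

Over $\Omega$ we have $\hat g=g+f^2\eta^2$, where $f>0$ is the length of the generating Killing field and $\eta$ is the connection form. If $\hat Y$ is the horizontal lift of a vector $Y$, O'Neill's formulas give
$$Ric_{\hat g}(\hat Y,\hat Y)=Ric_g(Y,Y)-\frac{\nabla^2f(Y,Y)}{f}-\frac{f^2}{2}\,|\iota_Yd\eta|^2 .$$
Therefore (\ref{ineq:BE}) holds with $\lambda=1$, and the conclusion follows from Theorem C.
\end{proof}

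\end{document}
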